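# A Cauchy formula for the K-theory of strongly ℤ-graded rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hüttemann's fundamental theorem for the algebraic K-theory of a strongly ℤ-graded ring $R$. The identity map of $K_q(R)$ is the index of an operator $1-z$ on $R\otimes_{R_0}R$. Cutting this module in half and summing two geometric series isolates the nil terms. The proof uses additivity and localisation for additive categories. It needs no projective line, chain complexes or nil categories.

## 1. Introduction

Rings are unital and modules are right modules. Let $R=\bigoplus_{n\in\mathbb Z}R_n$ be *strongly graded*, meaning that $R_mR_n=R_{m+n}$ for all $m,n$. Put
$$A=R_0,\qquad R^+=R_{\ge0},\qquad R^-=R_{\le0},\qquad \otimes=\otimes_A .$$
Let $i_\pm\colon A\to R^\pm$, $j_\pm\colon R^\pm\to R$ and $j\colon A\to R$ be the inclusions, and let $p_\pm\colon R^\pm\to A$ be the projections. A ring map or functor and the map it induces on K-groups get the same name. Define
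$$NK_q^\pm=\operatorname{coker}\big(i_\pm\colon K_q(A)\to K_q(R^\pm)\big),$$
$${}^RK_{-1}(A)=\operatorname{coker}\big(j_-+j_+\colon K_0(R^-)\oplus K_0(R^+)\to K_0(R)\big).$$
Let $s_n=-\otimes R_n$, and let $\mathrm{sd}_q=1-s_{-1}\colon K_q(A)\to K_q(A)$.

**Theorem** (Hüttemann [H]). *For every strongly ℤ-graded ring $R$ there are exact sequences*
$$0\to NK_q^-\oplus\operatorname{coker}(\mathrm{sd}_q)\oplus NK_q^+\to K_q(R)\to\ker(\mathrm{sd}_{q-1})\to0\qquad(q>0),$$
$$0\to NK_0^-\oplus\operatorname{coker}(\mathrm{sd}_0)\oplus NK_0^+\to K_0(R)\to{}^RK_{-1}(A)\to0 .$$

### Previous proofs

For Laurent polynomial rings the theorem is due to Bass, Heller and Swan in low degrees and to Quillen in general [B, G1]. Twisted versions are due to Waldhausen [W] and Grayson [G2]. The more recent proofs take one of two routes.

*The projective line.* Hüttemann follows Quillen's route. He uses the K-theory of a projective line attached to $R$, computed in [HM]. He then proves a Mayer–Vietoris theorem by lifting chain complexes and studying finitely dominated, homotopy nilpotent endomorphisms. Lück and Steimle [LS] use this route for additive categories with an automorphism, and Saunier [Sa] uses it for stable ∞-categories.

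*Pullbacks and pushouts.* The shortest derivation I know is that of Land and Tamme [LT1, §4], for $A[t,t^{-1}]$. It combines the Toeplitz extension with a computation of the K-theory of the Toeplitz ring, and that computation rests on their main theorem about pullbacks of ring spectra. The most general result is that of Kirstein and Kremer [KK], who allow any exact endofunctor of an idempotent complete stable ∞-category as the twist. They use the pushout theorem of [LT2] and an analysis of two nil categories.

### What is new

The contribution is the proof. We write down explicit maps $\nu_\pm\colon K_q(R)\to K_q(R^\pm)$ and prove the identity
$$\mathrm{id}=j_+\nu_++j_-\nu_-+\operatorname{ind}(-z_+).$$
This identity replaces both the projective line with its Mayer–Vietoris theorem and the Land–Tamme theorems. Those routes also use additivity and localisation. Here nothing further is needed, and both results are applied only to additive categories. The identification of $NK^\pm$ with the K-theory of nilpotent endomorphisms, a separate theorem of [H], is neither used nor reproved.

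The idea is easiest to see for $R=A[t^{\pm1}]$. Then $R\otimes R=A[t^{\pm1},w^{\pm1}]$ and $z=t/w$. The operator $1-z$ is injective with cokernel $R$, so its index is the identity of $K_q(R)$. Modulo operators of finite rank, the module splits into its parts of negative and nonnegative $t$-degree.

- On the negative part, $1-z$ is inverted by $\sum z^k$, which involves no positive powers of $w$.
- On the nonnegative part, $1-z=-z(1-z^{-1})$. The factor $1-z^{-1}$ is inverted by $\sum z^{-k}$, which involves no negative powers of $w$.

These are the two expansions of the Cauchy kernel that give the Laurent decomposition of a holomorphic function.

Several ingredients are borrowed. The index of §3 is an algebraic form of Kasparov's bimodules and Cuntz's quasi-homomorphisms [C]; see [BGW] for related index maps. Cutting a module in half modulo finite rank is the device of Tate's residue theorem [T]. The category $\mathcal T$ in §5 is a form of the Toeplitz extension, and the map $c$ there is the analogue of Pimsner's Fock space class [P]. The algebraic Toeplitz arguments of [CT, Le] assume homotopy invariance, which removes the nil terms. The Cauchy formula does without that assumption.

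## 2. The quoted results

For an essentially small additive category $\mathcal U$, let $K_q(\mathcal U)$ be Quillen's K-group of its *idempotent completion*, with the split exact structure. We write $K$ for $K_q$ when $q\ge0$ is arbitrary. Let $\mathbf P(S)$ be the category of finitely generated projective modules over a ring $S$.

**Additivity** [Q, §3]. *If $0\to F'\to F\to F''\to0$ is an objectwise split exact sequence of additive functors, then $F=F'+F''$ on K-groups.*

**Localisation** [Sch, Theorems 2.1 and 2.10]. *Let $\mathcal A\subset\mathcal U$ be an idempotent complete full additive subcategory. Suppose that every morphism from an object of $\mathcal A$ to an object $U$ factors through the summand $Q$ of some decomposition $U\cong Q\oplus U'$ with $Q\in\mathcal A$. Let $\mathcal U/\mathcal A$ be the quotient by the morphisms that factor through $\mathcal A$. Then there is an exact sequence*
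$$\cdots\to K_{q+1}(\mathcal U/\mathcal A)\to K_q(\mathcal A)\to K_q(\mathcal U)\to K_q(\mathcal U/\mathcal A)\to\cdots\to K_0(\mathcal U)\to K_0(\mathcal U/\mathcal A).$$

This one-sided version of the localisation theorem for Karoubi filtrations is the split exact case of Schlichting's theorem on left s-filtering subcategories. His extra condition on admissible epimorphisms is automatic, because they split. His quotient, which inverts the projections $Q\oplus U'\to U'$, agrees with ours, because an additive functor inverts these exactly when it kills $\mathcal A$.

Neither result involves gradings or depends on any form of the fundamental theorem.

## 3. The index

Let $\mathcal M(S)$ be the category of countable direct sums of finitely generated projective $S$-modules. The endofunctor $E(H)=\bigoplus_{\mathbb N}H$ satisfies $E\cong\mathrm{id}\oplus E$, so $K(\mathcal M(S))=0$.

Call a map in $\mathcal M(S)$ *finite* if its image lies in a finitely generated submodule. Equivalently, its image lies in the sum of finitely many of the summands of the target. The *Calkin category* $\mathcal C(S)$ is $\mathcal M(S)$ modulo finite maps. We write $H\mapsto\bar H$ for the quotient functor.

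Let $X\colon\mathcal B\to\mathcal C(S)$ be an additive functor. A *lift* of $X$ is an additive functor $H\colon\mathcal B\to\mathcal M(S)$ with an isomorphism $X\cong\bar H$. Let $\operatorname{Lift}(X)$ be the category of triples
$$(b,H,\varphi),\qquad b\in\mathcal B,\quad H\in\mathcal M(S),\quad \varphi\colon Xb\xrightarrow{\ \cong\ }\bar H .$$
Its morphisms are the pairs $(\beta\colon b\to b',\ h\colon H\to H')$ with $\bar h\varphi=\varphi'X(\beta)$. Put $\pi(b,H,\varphi)=b$, and put $\kappa(Q)=(0,Q,0)$ for $Q\in\mathbf P(S)$.

**Lemma 1.** *There is an exact sequence, ending with $K_0(\mathcal B)$,*
$$\cdots\to K_{q+1}(\mathcal B)\xrightarrow{\partial}K_q(S)\xrightarrow{\kappa}K_q(\operatorname{Lift}X)\xrightarrow{\pi}K_q(\mathcal B)\to\cdots .$$

*Proof.* The functor $\kappa$ is fully faithful, and $\pi$ is full and surjective on objects. In a morphism $(0,h)$ with target $(b,H,\varphi)$, the map $h$ is finite. So $H=Q\oplus H''$ with $Q\in\mathbf P(S)$, $H''\in\mathcal M(S)$ and $\operatorname{im}h\subset Q$. Hence $(0,h)$ factors through the first summand of
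$$(b,H,\varphi)=\kappa(Q)\oplus(b,H'',\varphi).$$
This verifies the hypothesis of the localisation theorem. It also shows that $\pi$ induces an equivalence $\operatorname{Lift}(X)/\mathbf P(S)\simeq\mathcal B$. ∎

Let $\mathcal F_n$ be the category of chains $H_0\to\dots\to H_n$ of isomorphisms in $\mathcal C(S)$. A morphism is a tuple of *module maps* $h_k\colon H_k\to H_k'$ making the squares commute in $\mathcal C(S)$. Thus $\mathcal F_0=\mathcal M(S)$, and $\mathcal F_n=\operatorname{Lift}(X)$ for the functor $X=\bar H_{n-1}$ on $\mathcal F_{n-1}$. By Lemma 1, the functor $\kappa(Q)=(0\to Q)$ induces an isomorphism $K(S)\cong K(\mathcal F_1)$.

Given additive functors $H,H'\colon\mathcal B\to\mathcal M(S)$, a natural isomorphism $f\colon\bar H\to\bar H'$ defines a functor $\mathcal B\to\mathcal F_1$. The *index* of $f$ is the induced homomorphism
$$\operatorname{ind}f\colon K(\mathcal B)\to K(\mathcal F_1)\cong K(S).$$

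**Lemma 2.**

(a) *The index is additive on direct sums. It commutes with restriction along additive functors $\mathcal B'\to\mathcal B$ and with base change along ring maps $S\to S'$.*

(b) *Let $0\to H\xrightarrow{f}H'\to Q\to0$ be an exact sequence of module-valued functors, with $Q$ taking values in $\mathbf P(S)$. Then $\operatorname{ind}f$ is the map induced by $Q$. In particular, a natural isomorphism $H\to H'$ has index $0$.*

(c) $\operatorname{ind}(gf)=\operatorname{ind}g+\operatorname{ind}f$.

*Proof.* Part (a) is immediate from the definition.

For (b), the sequence splits objectwise, so $f$ is invertible in $\mathcal C(S)$. Apply additivity to the objectwise split exact sequence of functors to $\mathcal F_1$
$$0\to(H\xrightarrow{1}H)\xrightarrow{(1,f)}(H\xrightarrow{f}H')\to(0\to Q)\to0 .$$
The first functor induces zero because it factors through $\mathcal M(S)$.

For (c), it suffices by (a) to treat the universal composable pair, on $\mathcal B=\mathcal F_2$. By Lemma 1 and $K(\mathcal F_1)\cong K(S)$, the group $K(\mathcal F_2)$ is generated by the images of $K(S)$ under
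$$Q\mapsto(0\to0\to Q)\qquad\text{and}\qquad Q\mapsto(0\to Q\xrightarrow{1}Q).$$
In each case one of $f,g$ is an identity, which has index $0$ by (b). ∎

**Automorphisms of summands.** Let $u$ be an automorphism of $X\colon\mathcal B\to\mathcal C(S)$, and suppose that $X\oplus Y$ has a lift $H$ for some $Y$. Define
$$\operatorname{ind}u=\operatorname{ind}(u\oplus1_Y\colon\bar H\to\bar H).$$
This is independent of the choices. Indeed, given a second choice $X\oplus Y'\cong\bar H'$, consider the automorphisms $(u\oplus1_Y)\oplus1$ and $1\oplus(u\oplus1_{Y'})$ of $\bar H\oplus\bar H'$. They are conjugate by the exchange of the two copies of $X$, so by Lemma 2 they have the same index.

Parts (a) and (c) of Lemma 2 carry over to such automorphisms. If $X$ itself has a lift, then *any* lift may be used to compute $\operatorname{ind}u$.

## 4. The Cauchy formula

For $B=A,R^\pm,R$ we compute $K(B)$ with the category of $B$-modules $P\otimes B$, indexed by $P\in\mathbf P(A)$. Its idempotent completion is $\mathbf P(B)$. Additive functors and natural transformations on it are determined by their values at $B$, which are objects with a left $B$-action and equivariant morphisms. We specify only these values. The value at $P\otimes B$ is obtained by applying $P\otimes-$. This stays within $\mathcal M(S)$, since our bimodules are countable sums of $A$–$S$-bimodules that are finitely generated projective over $S$.

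### The operator $z$

For each $m$, write $1=\sum x_ky_k$ with $x_k\in R_m$ and $y_k\in R_{-m}$. These elements give a dual basis, so $R_m\in\mathbf P(A)$. Moreover, $r\mapsto\sum x_k\otimes y_kr$ is inverse to the multiplication $\mu\colon R_m\otimes R_n\to R_{m+n}$. Define an automorphism $z$ of $R\otimes R$ by
$$z\colon R_m\otimes R_n\cong R_{m+n}\cong R_{m+1}\otimes R_{n-1}.$$
It is an $R$–$R$-bimodule map, since $\mu z=\mu$ and $\mu$ is injective on each $R_m\otimes R$. For the same reason,
$$z(a\otimes xb)=ax\otimes b\qquad(a,b\in R,\ x\in R_1).\tag{1}$$

We have exact sequences of $R$-bimodules and of $R^+$-bimodules, respectively:
$$0\to R\otimes R\xrightarrow{\,1-z\,}R\otimes R\xrightarrow{\mu}R\to0,\tag{2}$$
$$0\to R_{>0}\otimes R^+\xrightarrow{\,1-z^{-1}\,}R^+\otimes R^+\xrightarrow{\mu}R^+\to0 .\tag{3}$$
To see this, note that in total degree $d$ each tensor product is a sum of copies $R_m\otimes R_{d-m}$ of $R_d$. The index $m$ runs over $\mathbb Z$ in (2), and over $1\le m\le d$ and $0\le m\le d$ in (3). The map $z$ shifts the copies, and $\mu$ adds them up.

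### The two halves

Regard $R$ as an object of $\mathcal M(A)$ with a left $R$-action. Multiplication by an element of $R$ changes degrees by a bounded amount, so it commutes with the projection onto $R^+$ modulo finite maps. This gives a decomposition
$$\bar R=X_+\oplus X_-$$
of objects of $\mathcal C(A)$ with $R$-action. The module underlying $X_\pm$ is $R^\pm$; the overlap $R_0$ is zero in $\mathcal C(A)$.

The object $X_+$ has a lift over each of the two subrings:
$$\text{the left }R^+\text{-module }R^+\text{ lifts }X_+j_+,\qquad\text{the left }R^-\text{-module }R/R_{<0}\text{ lifts }X_+j_- .\tag{4}$$

Since $z$ changes the left degree $m$ by one, it also respects the decomposition modulo finite maps. So in $\mathcal C(R)$ we have $z=z_+\oplus z_-$, where $z_\pm$ is an automorphism of $X_\pm\otimes R$.

The map $z^{-1}$ preserves the $R$–$R^+$-bimodule $R\otimes R^+$. In the same way, it induces an $R$-equivariant endomorphism of the summand $X_+\otimes R^+$ in $\mathcal C(R^+)$. This endomorphism is represented by the action of $z^{-1}$ on $(R/R_{<0})\otimes R^+$, which lowers $m$ and is therefore locally nilpotent. Hence $1-z^{-1}$ is invertible there, with inverse $\sum_{k\ge0}z^{-k}$.

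Reversing the grading exchanges $+$ with $-$ and $z$ with $z^{-1}$. We thus obtain automorphisms
$$u_+=1-z^{-1}\ \text{ of }\ X_+\otimes R^+,\qquad u_-=1-z\ \text{ of }\ X_-\otimes R^- .$$
Define
$$\nu_\pm=\operatorname{ind}u_\pm\colon K(R)\to K(R^\pm).$$

**Proposition 3** (Cauchy formula). *We have*
$$\mathrm{id}_{K(R)}=j_+\nu_++j_-\nu_-+\operatorname{ind}(-z_+),\tag{5}$$
$$\nu_\pm j_\mp=0,\qquad \nu_\pm j_\pm=\mathrm{id}-i_\pm p_\pm .\tag{6}$$

*Proof.* By (2) and Lemma 2,
$$\mathrm{id}=\operatorname{ind}(1-z)=\operatorname{ind}(1-z_+)+\operatorname{ind}(1-z_-).$$
Now $1-z_-=u_-\otimes_{R^-}R$ and $1-z_+=(-z_+)\circ(u_+\otimes_{R^+}R)$. Lemma 2(a) and (c) give (5).

By symmetry it suffices to prove (6) for $\nu_+$. We use the lifts (4). After restriction along $j_-$, the map $u_+$ is represented by an automorphism of the $R^-$–$R^+$-bimodule $(R/R_{<0})\otimes R^+$. So $\nu_+j_-=0$ by Lemma 2(b).

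For the restriction along $j_+$, let $e\colon R_{>0}\to R^+$ be the inclusion of $R^+$–$A$-bimodules. Its cokernel is $A$, so $\operatorname{ind}e=p_+$. The first map in (3) represents $u_+\circ(e\otimes R^+)$. Lemma 2 therefore gives $\mathrm{id}=\nu_+j_++i_+p_+$. ∎

## 5. The remaining term

Let $\mathcal T=\operatorname{Lift}(X_+)$. Lemma 1 gives an exact sequence
$$\cdots\to K_{q+1}(R)\xrightarrow{\partial}K_q(A)\xrightarrow{\kappa}K_q(\mathcal T)\xrightarrow{\pi}K_q(R)\to\cdots\to K_0(R).\tag{7}$$
Define $\iota\colon\mathbf P(A)\to\mathcal T$ by $\iota(P)=(P\otimes R,\,P\otimes R^+,\,\mathrm{id})$. Then $\pi\iota=j$.

**Proposition 4.** *On K-groups, $\kappa=\iota(1-s_1)$. There is a homomorphism $c\colon K(\mathcal T)\to K(A)$ with*
$$c\,\iota=\mathrm{id},\qquad \operatorname{ind}(-z_+)\circ\pi=j\,c .$$

*Proof.* The splitting $R^+=A\oplus R_{>0}$ gives, naturally in $P$,
$$\iota(P)=\kappa(P)\oplus(P\otimes R,\,P\otimes R_{>0},\,\text{projection}).$$
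The multiplication maps $R_1\otimes R\cong R$ and $R_1\otimes R^+\cong R_{>0}$ identify the second summand with $\iota(P\otimes R_1)$. Hence $\iota=\kappa+\iota s_1$.

The functor $L\colon\mathcal T\to\mathcal M(A)$ given by $L(b,H,\varphi)=H$ is a lift of $X_+\pi$. Multiplication $R\otimes R_1\to R$ is an isomorphism of $R$–$A$-bimodules that raises degrees by one. So it induces an $R$-equivariant isomorphism $\sigma\colon X_+\otimes R_1\to X_+$. Put
$$c=\operatorname{ind}\big(\sigma\pi\colon\overline{L\otimes R_1}\to\bar L\big).$$
On $\iota(P)$, the map $\sigma$ is represented by the first map in the natural exact sequence
$$0\to P\otimes R^+\otimes R_1\to P\otimes R^+\to P\to0 .$$
Thus $c\iota=\mathrm{id}$ by Lemma 2(b).

Finally, let $\mu\colon R_1\otimes R\to R$ be multiplication. Equation (1) says that
$$(-z_+)\circ(-1\otimes\mu)=\sigma\otimes R\colon\ X_+\otimes R_1\otimes R\to X_+\otimes R .$$
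Restrict this equation along $\pi$ and take indices, using the lifts $L\otimes R_1\otimes R$ and $L\otimes R$. The map $-1\otimes\mu$ is a natural isomorphism between these lifts, so it has index $0$. Hence $\operatorname{ind}(-z_+)\circ\pi=jc$. ∎

## 6. Proof of the theorem

The maps $s_1$ and $s_{-1}$ are mutually inverse, so $1-s_1$ has the same kernel and image as $\mathrm{sd}_q$. By Proposition 4, $\iota$ is injective and $\kappa=\iota(1-s_1)$. Together with (7) and $j=\pi\iota$, this gives the following equalities in $K_q(A)$ for all $q\ge0$:
$$\ker\kappa=\ker(\mathrm{sd}_q),\qquad \ker j=\iota^{-1}(\operatorname{im}\kappa)=\operatorname{im}(\mathrm{sd}_q).\tag{8}$$
Let $I_q=\operatorname{im}j_-+\operatorname{im}j_+\subset K_q(R)$. We identify this subgroup and its quotient.

**The subgroup.** Identify $NK_q^\pm$ with $\ker p_\pm$, so that $K_q(R^\pm)=i_\pm K_q(A)\oplus NK_q^\pm$. Then
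$$I_q=j_-NK_q^-+\operatorname{im}j+j_+NK_q^+ .$$
By (6), $\nu_\pm j_\pm$ is the identity on $NK_q^\pm$. Also $\nu_\pm$ kills the other two terms of the sum, as both lie in $\operatorname{im}j_\mp$. So the sum is direct, and (8) gives
$$I_q\cong NK_q^-\oplus\operatorname{coker}(\mathrm{sd}_q)\oplus NK_q^+ .$$

**The quotient.** For $q=0$, the quotient $K_0(R)/I_0$ is ${}^RK_{-1}(A)$ by definition. Let $q>0$. The lifts (4) factor $j_+$ and $j_-$ through $\pi$, so $I_q\subset\operatorname{im}\pi$. Conversely, (5) and Proposition 4 give
$$\pi=j_+\nu_+\pi+j_-\nu_-\pi+jc,$$
so $\operatorname{im}\pi\subset I_q$. By (7) and (8), $\partial$ therefore induces an isomorphism
$$K_q(R)/I_q\cong\ker(\mathrm{sd}_{q-1}).$$

The sequences $0\to I_q\to K_q(R)\to K_q(R)/I_q\to0$ are thus the sequences of the theorem. ∎

**Remark.** The proof also shows that $NK_q^-\oplus NK_q^+$ is a direct summand of $K_q(R)$, as in [LS, KK]. An explicit retraction has components $(\mathrm{id}-i_\pm p_\pm)\nu_\pm$.
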